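# Stable phonon-emitting breathers and unbounded stabilization in a harmonically excited vibro-impact chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider discrete breathers in an infinite linear chain with a harmonic foundation, inelastic rigid constraints and uniform single-harmonic forcing. Earlier analysis concluded that these breathers require a soft foundation and weak coupling, that they cannot emit phonons, and that the best foundation raises the largest stable forcing amplitude by about 10%. We remove these limitations. For every restitution coefficient in $(0,1)$ and every coupling, suitable stiff foundations support stable breathers at arbitrarily large forcing amplitudes. For nearly elastic impacts, stable phonon-emitting breathers exist on open parameter sets. They follow from a continuation theorem that needs no non-resonance condition. Stability is proved for the full nonlinear dynamics of the infinite chain.

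## 1. Introduction

Discrete breathers (DBs) are spatially localized periodic motions of nonlinear lattices [1]. They are commonly constructed by continuation from the uncoupled limit [2, 3]. In Hamiltonian lattices, this construction and the asymptotic stability theory [4] assume that the harmonics of the DB avoid the phonon band. Resonance produces non-decaying tails [5]. If every site is damped, the assumption is unnecessary because all waves are attenuated [6].

Vibro-impact chains are intermediate: energy is lost only at impacts, so the tails are undamped. Exact DBs were obtained in [7] for the conservative chain and in [8] for the forced one. Perchikov and Gendelman [9] added a foundation of stiffness $\kappa$ to a chain with coupling $\gamma$, forcing $a\cos t$ and restitution coefficient $k$. From the symmetric solution with two impacts per period they drew three conclusions:

1. Existence requires $\kappa<1$ and $\gamma<(1-\kappa)/4$.
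2. No DB emits phonons. This was supported by approximate estimates and numerics.
3. For $\gamma\to0$ and $k\to1$, the optimal stiffness is $\kappa=1/4$. It raises the largest linearly stable amplitude from $4/(\pi^2-4)\approx0.68$ to $3/4$.

Later work treated finite chains, multi-breathers and asymmetric constraints [10]. The closest precedent for our radiating solutions is due to Shiroky and Gendelman [11], who found one in a different, self-excited chain. In [8–11], stability at nonzero coupling was assessed from numerically computed Floquet multipliers of finite systems.

The present paper obtains two main results for the model of [9]. The first, Theorem 2, gives stable two-impact DBs for every $k\in(0,1)$, with $a$ and $\gamma$ arbitrarily large. The second, Theorem 3, gives stable phonon-emitting DBs with six impacts per period. It rests on a continuation through phonon resonance, Theorem 1. In addition, Proposition 1 shows that emitting DBs exist even in the two-impact class with $\kappa<1$. The stability proof combines the small-gain principle [12] with a smoothing estimate of Kato's type [13].

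Section 2 describes the model, and Section 3 derives the exact solutions. Existence is treated in Section 4 and stability in Section 5. Section 6 contains the conclusions, and two proofs are deferred to the appendices.

## 2. Description of the model and analytic treatment

The equations of motion are

$$\ddot u_n+(\kappa+2\gamma)u_n-\gamma(u_{n+1}+u_{n-1})=a\cos t,\qquad |u_n|\le1,\quad n\in\mathbb Z,\tag{1}$$

with $\dot u_n^+=-k\dot u_n^-$ whenever $|u_n|=1$. We assume $\kappa>0$, $\kappa\ne1$, and write

$$\omega^2=\kappa+2\gamma,\qquad q=\frac{1-k}{1+k},\qquad \beta=\frac a{\kappa-1},\qquad b=|\beta|.$$

The uniform response is $f(t)=\beta\cos t$. The dispersion relation is $\Omega(\zeta)^2=\kappa+2\gamma(1-\cos\zeta)$.

For a real frequency $\nu$, let $z(\nu)$ solve

$$\gamma(z+z^{-1})=\omega^2-\nu^2 .\tag{2}$$

Outside the band we take the root with $|z|<1$. For $\nu=\pm\Omega(\zeta)$, $0\le\zeta\le\pi$, we take $z=e^{\mp i\zeta}$, which corresponds to outgoing waves. Let $Z$ be the operator that multiplies each harmonic $e^{i\nu t}$ of a periodic function by $z(\nu)$.

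A **DB** is a solution with period $T\in2\pi\mathbb N$ and the following properties. The mass $n=0$ has a finite, nonzero number of impacts per period. They are transversal, meaning that the incoming velocity is nonzero, and $|u_0|<1$ between them. The other masses satisfy

$$u_n=f+Z^{|n|}(u_0-f),\qquad \sup_{n\ne0}\|u_n\|_\infty<1 .\tag{3}$$

The DB is **phonon-emitting** if $u_0-f$ has a nonzero harmonic with $\kappa<\nu^2<\kappa+4\gamma$.

Fix a time $t_0$ without impact, put $t_j=t_0+jT$, and let $w$ be the deviation of a perturbed motion from the DB. We call the DB **stable** if the following holds whenever $\epsilon=\|(w,\dot w)(t_0)\|_{\ell^2\times\ell^2}$ is small enough. The perturbed motion exists for all $t\ge t_0$, only its central mass impacts, and

$$\sup_{t\ge t_0}\|w(t)\|_{\ell^2}+\sup_j\|\dot w(t_j)\|_{\ell^2}=O(\epsilon),\qquad \|w(t)\|_{\ell^\infty}\to0,\quad\|\dot w(t_j)\|_{\ell^\infty}\to0 .$$

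Velocities are compared at the times $t_j$ because perturbations shift the impacts.

The central mass is an impact oscillator,

$$\ddot x+\omega^2x=a\cos t+g(t),\qquad |x|\le1,\tag{4}$$

with input $g=\gamma(u_1+u_{-1})$. Consider a solution on $I=[t_0,t_1]$ with finitely many impacts, all transversal and interior to $I$. Free flight is a $C^1$ function of time, initial data, parameters and $g\in C(I)$. By the implicit function theorem, the impact times and the final state are therefore $C^1$ functions of the initial data, the parameters and $g$. The position $x(t)$ is Lipschitz in the same variables, uniformly in $t$.

A variation $h$ of the input gives the variational problem

$$\ddot\xi+\omega^2\xi=h,\qquad \binom{\xi}{\dot\xi}^{+}=\begin{pmatrix}-k&0\\ C&-k\end{pmatrix}\binom{\xi}{\dot\xi}^{-},\qquad C=(1+k)\frac{\ddot x}{\dot x^-},\tag{5}$$

where the saltation matrix [14] acts at each impact. We write

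$$R(\vartheta)=\begin{pmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix}.$$

## 3. Exact solutions

### 3.1. The two-impact solution

We first put the solution of [8, 9] in operator form. Let $K$ be the stiffness operator of (1) on $\ell^2(\mathbb Z)$, and let $e_0$ be the unit vector at site $0$. Suppose that the spectrum of $K^{1/2}$ contains no odd integer. For $0\le\tau\le\pi$, put

$$v(\tau)=p\,V(\tau,K^{1/2})e_0,\qquad V(\tau,\Omega)=\frac{\sin[\Omega(\pi/2-\tau)]}{\Omega\cos(\pi\Omega/2)},\tag{6}$$

and extend by $v(\tau+\pi)=-v(\tau)$. Then $v$ is continuous and solves $\ddot v+Kv=0$ between multiples of $\pi$. Only the velocity of site $0$ jumps, with $\dot v_0(0^\pm)=\mp p$.

Write $v_0(0)=\chi p$ and $u_n(t)=f(t)+v_n(t-\phi)$. The impact conditions at $t=\phi$ are $f(\phi)=1-\chi p$ and $\dot f(\phi)=qp$. Thus

$$f(\phi+\tau)=(1-\chi p)\cos\tau+qp\sin\tau,\qquad b^2=(1-\chi p)^2+q^2p^2 .\tag{7}$$

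Each $p>0$ determines $a=|\kappa-1|b$ and $\phi$. The incoming velocity is $(1+q)p$.

The amplitude relation in (7) involves only $\beta^2$. The restriction $\kappa<1$ in [9] arose from also prescribing the sign of $\beta$.

### 3.2. Two resonant orbits of a single oscillator

As $\gamma\to0$, the band shrinks to the frequency $\sqrt\kappa$. To obtain radiation at weak coupling, we need an orbit of the uncoupled oscillator that contains this frequency. The corresponding harmonic of the impact forces must then vanish. This is impossible for the alternating impulses of Section 3.1, so we use more impacts.

Let $\gamma=0$, $k=1$ and $s=\omega t$, so that

$$x''+x=\beta(1-\omega^{-2})\cos(s/\omega).$$

Take $(\omega,T)=(1/3,6\pi)$ or $(3,2\pi)$, and put $H=\omega T/4$. We seek a solution that is even about $s=0$ and odd about $s=H$:

$$x=\beta\cos\frac s\omega+\begin{cases}(1-\beta)\cos s-A\sin s,&0\le s\le\alpha,\\ B\cos s,&\alpha\le s\le H.\end{cases}\tag{8}$$

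It has an elastic impact at $s=0$ and is smooth at $s=H$. We require a second elastic impact at $s=\alpha$, on the wall $\sigma=\pm1$. The conditions $x(\alpha^\pm)=\sigma$ and $x'(\alpha^+)=-x'(\alpha^-)$ are linear in $\beta,A,B$. Their solution is

$$\beta=\frac{\sigma\cos2\alpha-\cos\alpha}{\cos\frac\alpha\omega\cos2\alpha-\cos\alpha+\frac1\omega\sin\frac\alpha\omega\sin2\alpha},\qquad B=\frac{\sigma-\beta\cos\frac\alpha\omega}{\cos\alpha},\qquad A=(1-\beta-B)\cot\alpha .$$

The amplitude of the harmonic $\cos s$ is

$$c=\frac2H\left|(1-\beta)\Big(\frac\alpha2+\frac{\sin2\alpha}4\Big)-\frac A2\sin^2\alpha+B\Big(\frac{H-\alpha}2-\frac{\sin2\alpha}4\Big)\right|.$$

We use the two choices below. Here $C_0$ and $C_1$ are the values of $2x''/x'^{-}$ at $s=0$ and $s=\alpha$. The decimals are evaluations of these closed forms. For orbit II, $\cos\alpha=-0.792$ and $\sin\alpha=-0.64\sqrt{0.91}$ exactly.

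| | Orbit I | Orbit II |
|---|---|---|
| $\kappa,\ T$ | $1/9,\ 6\pi$ | $9,\ 2\pi$ |
| $\alpha,\ \sigma$ | $\pi/4,\ -1$ | $3\arccos(3/10),\ +1$ |
| $\beta$ | $-1/2$ | $0.89001$ |
| $a$ | $4/9$ | $8\beta\approx7.120$ |
| $A$ | $2+\sqrt2$ | $1.34330$ |
| $B$ | $-\sqrt2-1/2$ | $-0.92550$ |
| $x'(\alpha^-)$ | $-1-\sqrt2$ | $0.84804$ |
| $c$ | $(\sqrt2-1)/2$ | $0.0909$ |
| $b+c$ | $\sqrt2/2$ | $0.9809$ |
| $C_0$ | $6-3\sqrt2$ | $-0.3110$ |
| $C_1$ | $10-6\sqrt2$ | $-1.7986$ |

It remains to exclude further contacts with the walls.

*Orbit I.* On $(0,\pi/4)$, we have $x'=3\cos2s\sin s-(2+\sqrt2)\cos s<0$. On $(\pi/4,\pi/2]$, we have $x'=(5+\sqrt2-6\sin^2s)\sin s>0$. Thus $x$ moves monotonically from $1$ to $-1$ and then to $0$.

*Orbit II.* Here $\pi<\alpha<3\pi/2$. On $(0,\pi]$,

$$-1<\beta/2-\sqrt{(1-\beta)^2+A^2}\le x\le\beta\cos(s/3)+(1-\beta)\cos s<1 .$$

On $[\pi,\alpha)$, we have $x'\ge-\beta/3+0.792A>0$. On $(\alpha,3\pi/2]$, both terms of $x'=-(\beta/3)\sin(s/3)-B\sin s$ are negative, and $x$ decreases to $0$.

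Each orbit therefore has exactly six transversal impacts per period, with $c>0$ and $b+c<1$.

## 4. Existence of the DBs

### 4.1. Continuation through phonon resonance

**Theorem 1.** *Fix $k\in(0,1)$. Let $x^\circ$ be a $T$-periodic orbit of the uncoupled oscillator with parameters $\kappa^\circ,a^\circ$. Suppose that it has finitely many impacts per period (at least one), all transversal, and that both Floquet multipliers lie in the open unit disc. Let $c^\circ$ be the amplitude of its harmonic of frequency $\sqrt{\kappa^\circ}$, with $c^\circ=0$ if there is none. Assume that*

$$b^\circ+c^\circ<1 .\tag{9}$$

*Then, for all $(\kappa,a,\gamma)$ near $(\kappa^\circ,a^\circ,0)$ with $\gamma>0$, the chain has a stable DB. Its central motion tends uniformly to $x^\circ$ as the parameters approach that point. If $c^\circ>0$ and $\kappa<\kappa^\circ<\kappa+4\gamma$, the DB emits phonons.*

We prove existence here and stability in Section 5.2.

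*Proof of existence.* For $\nu\in(2\pi/T)\mathbb Z$ with $\nu^2\ne\kappa^\circ$, equation (2) gives

$$|z(\nu)|\le\frac{2\gamma}{|\omega^2-\nu^2|}=O\Big(\frac\gamma{1+\nu^2}\Big).$$

For the two possible resonant frequencies we use only $|z|\le1$. Summing Fourier series gives, uniformly in $n\ge1$ and for small $\gamma$,

$$\|Z^ny\|_\infty\le c[y]+O(\gamma)\|y\|_\infty\le3\|y\|_\infty,\tag{10}$$

where $c[y]\le2\|y\|_\infty$ is the resonant amplitude of $y$.

Since $1$ is not a multiplier, the implicit function theorem applies to the period map of (4). For parameters near the given ones and continuous $T$-periodic $g$ in a fixed ball $\|g\|_\infty\le r$, it yields a periodic solution $\mathcal X(g)$ near $x^\circ$. The map $\mathcal X$ has a uniform Lipschitz constant $L$ in the supremum norm.

The first relation in (3) solves the equations with $n\ne0$. The equation for $n=0$ becomes

$$g=2\gamma\big[f+Z(\mathcal X(g)-f)\big].$$

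By (10), the right-hand side has norm $O(\gamma)$ and Lipschitz constant at most $6\gamma L$. For small $\gamma$ it is a contraction of the ball, and its fixed point is $O(\gamma)$. Hence $u_0=\mathcal X(g)\to x^\circ$.

Because $\kappa^\circ\ne1$, the function $f$ has no resonant harmonic. Thus (10) and (9) give

$$\sup_{n\ne0}\|u_n\|_\infty\le b^\circ+c^\circ+o(1)<1 .$$

Finally, $c[u_0-f]\to c^\circ$, which proves the assertion about emission. ∎

Condition (9) is sharp, apart from the case of equality. Indeed, if the emitted wavenumber is an irrational multiple of $\pi$, the phases of the wave at distant sites are dense. Then $\sup_{n\ne0}\|u_n\|_\infty\ge b+c[u_0]$.

### 4.2. Stiff foundations

Fix $k\in(0,1)$. For a large integer $m$, choose

$$d=\frac{q^2}5,\quad \delta=\frac2\pi\arctan d,\quad \omega=2m+\delta,\quad \kappa=\omega^2-2\gamma,\quad p=\frac P\omega,\quad \frac14\le P\le\frac38 .\tag{11}$$

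Let $\varepsilon=\gamma/\omega$ be small. Below, $\rho$ denotes any quantity of order $\varepsilon+\omega^{-2}$, with constants depending only on $k$.

The spectrum of $K^{1/2}$ lies within $2\varepsilon$ of $\omega$. On that interval $\cos(\pi\Omega/2)$ is bounded away from zero. Hence $\partial_\Omega V=O(1/\omega)$ and $\partial_\Omega\partial_\tau^2V=O(\omega)$, uniformly for $0\le\tau\le\pi$. Also, $V(\tau,\omega)=(d\cos\omega\tau-\sin\omega\tau)/\omega$. The spectral theorem applied to (6) gives

$$\chi p=\frac{dP+\rho}{\omega^2},\qquad \sup_{n\ne0}\|v_n\|_\infty=\frac\rho{\omega^2},\qquad \ddot v_0=-P(d\cos\omega\tau-\sin\omega\tau)+\rho .\tag{12}$$

Substitution into (7) yields

$$\omega^2(1-b)=q^2P\Big(\frac15-\frac P2\Big)+\rho .\tag{13}$$

The leading term decreases from $3q^2/160$ to $3q^2/640$ over the range of $P$. For small $\rho$, (12) and (13) therefore imply $\sup_{n\ne0}\|u_n\|_\infty<1$.

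For the central mass, (12) gives $|\ddot v_0|\le\frac38\sqrt{26/25}+\rho<0.39$. Consequently $v_0(\tau)\le\chi p-p\tau+0.195\tau^2$. Using $1-\cos\tau\ge2\tau^2/\pi^2$ and $q\sin\tau\le\tau$, we obtain for $0<\tau<\pi$

$$(1-\chi p)\cos\tau\pm qp\sin\tau+v_0(\tau)\le1-\Big[\frac{2(1-\chi p)}{\pi^2}-0.195\Big]\tau^2<1 .$$

With the upper sign, the left-hand side is $u_0(\phi+\tau)$. With the lower sign, it is $-u_0(\phi+\pi-\tau)$. There are thus no additional impacts, and (6)–(7) define a DB. All its harmonics lie outside the band, so $u_n-f$ decays exponentially in $|n|$.

Finally, $\kappa-1-a=(\kappa-1)(1-b)$ and $\kappa-1=\omega^2(1+\rho)$. By (13) and continuity in $P$, these DBs cover every amplitude with

$$\frac{q^2}{200}\le\kappa-1-a\le\frac{q^2}{60}.\tag{14}$$

### 4.3. Emission with two impacts per period

**Proposition 1.** *Let $0<\kappa<1$ and $0<k\le1$. For every $\gamma<(9-\kappa)/4$ sufficiently close to $(9-\kappa)/4$, there is an amplitude $a$ near $(1-\kappa)/2$ for which the chain has a phonon-emitting DB. This DB satisfies $u_n(t+\pi)=-u_n(t)$ and has two impacts per period.*

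The proof is in Appendix B. These DBs strike the wall nearly in phase with the uniform response. They correspond to the root of the amplitude equation that was discarded in [9]. We make no stability claim for them.

## 5. Stability analysis

### 5.1. Theoretical background

Let $X=(\xi,\dot\xi)$ solve (5) along the central motion of a DB, and let $\|\cdot\|$ be the norm of $L^2(I)$. Suppose that, for some norm $|\cdot|$ on $\mathbb R^2$ and some $\theta<1$,

$$|X(t_1)|\le\theta|X(t_0)|+L_1\|h\|,\qquad \|\xi\|\le L_2|X(t_0)|+L_3\|h\| .\tag{15}$$

Define the gain of the central oscillator by $\Gamma=L_3+L_1L_2/(1-\theta)$.

The rest of the chain consists of two linear half-chains. Let $K_D$ be the stiffness operator on $n\ge1$ with site $0$ fixed. Define $E\ge0$ by $E^2=\|\dot w\|_{\ell^2}^2+\langle w,K_Dw\rangle$. Since $\kappa>0$, the norm $E$ is equivalent to the $\ell^2\times\ell^2$ norm.

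**Lemma.** *Let $(w_n)_{n\ge1}$ solve the unforced linear chain equations, with prescribed continuous $w_0(t)$ and $E(t_0)<\infty$. With $L^2$ norms taken over $(t_0,t)$,*

$$E(t)\le E(t_0)+2\sqrt{\gamma\,\Omega(\pi)}\,\|w_0\|_{L^2},\qquad \|w_1\|_{L^2}\le\|w_0\|_{L^2}+\frac{2E(t_0)}{\sqrt{\gamma\,\Omega(0)}} .\tag{16}$$

*If $w_0\in L^2(t_0,\infty)$, then $\sup_{n\ge1}(|w_n|+|\dot w_n|)\to0$.*

The proof is in Appendix A. The coefficient of $\|w_0\|_{L^2}$ in the second estimate is $1$ wherever the band lies. For this reason resonance plays no role in the following criterion.

**Proposition 2.** *A DB satisfying (15) with $2\gamma\Gamma<1$ is stable.*

*Proof.* We first extend (15) to finite perturbations of (4) that are small in $\mathbb R^2\times C(I)$. Join the perturbed initial state and input to those of the DB by a segment, with solutions $x_\lambda$, $0\le\lambda\le1$. The difference of the final states is $\int_0^1X_\lambda(t_1)\,d\lambda$, where $X_\lambda$ solves (5) along $x_\lambda$.

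The function $x_\lambda(t)$ is Lipschitz in $\lambda$ and has derivative $\xi_\lambda(t)$ away from impacts. By Fubini's theorem, $x_1(t)-x_0(t)=\int_0^1\xi_\lambda(t)\,d\lambda$ for almost every $t$.

The solution operator of (5), acting from $\mathbb R^2\times L^2$ to $\mathbb R^2\times L^2$, is norm-continuous in the impact times and the coefficients $C$. These are uniformly close to their values on the DB. Hence the finite differences satisfy (15) with arbitrarily slightly larger constants. We keep the same notation for them, so that still $\theta<1$ and $2\gamma\Gamma<1$. The same argument gives

$$\sup_I|x_1-x_0|=O\big(|X(t_0)|+\|h\|\big).\tag{17}$$

Now consider the chain. Its linear flow is generated by a bounded operator, the impacts of the DB are transversal, and the other masses stay a fixed distance from the walls. There is therefore an $\epsilon_1>0$ such that any perturbation of size at most $\epsilon_1$ at $t_j$ evolves until $t_{j+1}$ with the same impact sequence. It also remains small enough for the preceding estimates to hold with $h=\gamma(w_1+w_{-1})$.

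Suppose that this size bound holds at $t_0,\dots,t_{J-1}$. Put $\Delta_j=|(w_0,\dot w_0)(t_j)|$ and take $L^2$ norms over $(t_0,t_J)$. Young's inequality applied to the first estimate in (15), followed by the second estimate, gives

$$\Big(\sum_{j=0}^J\Delta_j^2\Big)^{1/2}\le\frac{\Delta_0+L_1\|h\|_{L^2}}{1-\theta},\qquad \|w_0\|_{L^2}\le\frac{L_2\Delta_0}{1-\theta}+\Gamma\|h\|_{L^2}.$$

The Lemma, applied to both half-chains, gives

$$\|h\|_{L^2}\le2\gamma\|w_0\|_{L^2}+O(\epsilon).$$

Since $2\gamma\Gamma<1$, the quantities $\|w_0\|_{L^2}$, $\|h\|_{L^2}$ and $(\sum\Delta_j^2)^{1/2}$ are all $O(\epsilon)$, with constants independent of $J$. By (16), so is $E$ for each half-chain.

For small $\epsilon$, the perturbation at $t_J$ again has size below $\epsilon_1$. Induction and (17) establish the required bounds for all times. Square summability gives $\Delta_j\to0$ and $\|h\|_{L^2(t_j,t_{j+1})}\to0$, so $w_0(t)\to0$ by (17). The last assertion of the Lemma gives the decay at the other sites. ∎

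### 5.2. Analytic results

**Stability in Theorem 1.** Choose a norm in which the monodromy matrix of $x^\circ$ is a strict contraction. As the parameters approach $(\kappa^\circ,a^\circ,0)$, the coefficients and impact times in (5) converge to those of $x^\circ$. Thus (15) holds with fixed constants. Then $2\gamma\Gamma\to0$, and Proposition 2 applies. This completes the proof of Theorem 1. ∎

**Theorem 2 (unbounded stabilization).** *For every $k\in(0,1)$ there are $\varepsilon_0>0$ and $m_0$ with the following property. Let $m\ge m_0$ be an integer, and let*

$$\omega=2m+\frac2\pi\arctan\frac{q^2}5,\qquad 0<\gamma\le\varepsilon_0\omega,\qquad \kappa=\omega^2-2\gamma .$$

*For every $a$ satisfying (14), the chain has a stable, exponentially localized, $2\pi$-periodic DB with two impacts per period. In particular, for every $\gamma>0$, stable DBs occur at arbitrarily large $a$.*

*Proof.* Existence was shown in Section 4.2. By (7) and (12), $\ddot u_0(\phi)=-1-dP+\rho$. The incoming velocity is $2p/(1+k)$. At both impacts, therefore,

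$$\frac C\omega=-\frac{(1+k)^2}2\Big(\frac1P+d\Big)+\rho .$$

Take $t_0=\phi-\pi/2$ and use the variables $(\xi,\dot\xi/\omega)$. The monodromy matrix of (5) is $Q^2$, where

$$Q=R(\pi\delta/2)\begin{pmatrix}-k&0\\C/\omega&-k\end{pmatrix}R(\pi\delta/2),\qquad \det Q=k^2 .$$

We have $\cos\pi\delta=(1-d^2)/(1+d^2)$, $\sin\pi\delta=2d/(1+d^2)$ and $(1+k)^2d=(1-k)^2/5$. Hence

$$-\operatorname{tr}Q=2k\cos\pi\delta-\frac C\omega\sin\pi\delta=1+k^2-\frac{(1-k)^2}{1+d^2}\Big(1-\frac1{5P}\Big)+\rho .$$

Since $1/5\le1-1/(5P)\le7/15$, for small $\rho$ we obtain

$$|\operatorname{tr}Q|\le1+\det Q-(1-k)^2/6 .$$

A real $2\times2$ matrix with $|\det|<1$ and $|\operatorname{tr}|<1+\det$ has spectral radius below one. The matrices $Q$ thus lie in a compact set of such matrices, and this set depends only on $k$. The norms $|Y|=\sum_{j\ge0}\|Q^{2j}Y\|_2$ are uniformly equivalent to the Euclidean norm and give a uniform $\theta<1$.

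The propagators within one period are uniformly bounded, and the input enters as $(0,h/\omega)$. So $L_2=O(1)$ and $L_1,L_3=O(1/\omega)$. It follows that $2\gamma\Gamma=O(\gamma/\omega)$, which is below one for small $\varepsilon_0$. Proposition 2 applies. ∎

Both growth rates in Theorem 2 are optimal in the following sense. A DB with decaying tails has $b<1$, so $a<\kappa-1$, and (14) comes within $q^2/200$ of this bound. Also, the impulses of a symmetric two-impact DB contain every odd harmonic. Absence of emission then requires $\sqrt{\kappa+4\gamma}-\sqrt\kappa\le2$, that is, $\gamma\le\sqrt\kappa+1$. Theorem 2 reaches couplings of order $\sqrt\kappa$.

**Theorem 3 (stable phonon emission).** *Let $(\kappa^\circ,a^\circ,T)$ be $(1/9,\,4/9,\,6\pi)$, or the parameters $(9,\,8\beta,\,2\pi)$ of orbit II. There is $k_0<1$ such that, for each $k\in(k_0,1)$ and some $r=r(k)>0$, the chain has a stable $T$-periodic phonon-emitting DB whenever*

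$$0<\gamma<r,\qquad |a-a^\circ|<r,\qquad \kappa^\circ-4\gamma<\kappa<\kappa^\circ .$$

*Proof.* For $k=1$, the saltation matrix is $-J(C)$, where $J(C)=\begin{pmatrix}1&0\\-C&1\end{pmatrix}$. In the time $s$, define the quarter-period matrix

$$N=R(H-\alpha)J(C_1)R(\alpha)J(C_0/2)=(n_{ij}).$$

By the symmetry of (8), the next quarter-period has the same factors in reverse order. Each factor is inverted by conjugation with $D=\operatorname{diag}(1,-1)$. The full monodromy matrix is therefore conjugate to $M^2$, where

$$M=DN^{-1}DN,\qquad \det M=1,\qquad \operatorname{tr}M=4n_{11}n_{22}-2 .$$

For both $H=\pi/2$ and $H=3\pi/2$, multiplication gives

$$n_{11}n_{22}=C_1\sin^2\alpha\Big[C_1\cos^2\alpha+\frac{C_0}2\big(1-C_1\sin\alpha\cos\alpha\big)\Big].$$

The values in Section 3.2 yield

$$\operatorname{tr}M=432\sqrt2-610\approx0.940\quad\text{(orbit I)},\qquad \operatorname{tr}M\approx1.805\quad\text{(orbit II)}.$$

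Both traces lie in $(0,2)$, so the eigenvalues of $M^2$ are non-real.

By the implicit function theorem, each orbit persists for $k$ near $1$, with the same $\kappa^\circ$, $a^\circ$ and $T$. Its multipliers remain non-real. Each of the six impacts contributes a determinant $k^2$, so both multipliers have modulus $k^6$, which is below one for $k<1$. The strict inequalities $c^\circ>0$ and $b^\circ+c^\circ<1$ also persist. Theorem 1 now applies. ∎

The emitted wave does not become small at weak coupling. For orbit I, its amplitude tends to $(\sqrt2-1)/2$ when $\gamma\to0$, $a\to4/9$, and then $k\to1$.

## 6. Conclusions

The stabilizing effect of a harmonic foundation is not limited to a 10% increase of the largest stable amplitude. Foundations tuned slightly above a high even resonance give nonlinearly stable DBs at any coupling and at arbitrarily large forcing, for every $k\in(0,1)$. This gain concerns the size of the admissible amplitudes. The interval (14) has width of order $q^2$, and we do not claim that it widens as $\kappa$ grows.

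Single-harmonic forcing also sustains stable DBs that radiate a wave of finite amplitude into the undamped chain. At weak coupling, the non-resonance condition is replaced by the clearance condition (9). Our stable radiating examples have six impacts per period and nearly elastic restitution. Whether a two-impact radiating DB can be stable remains open.

## Appendix A. Estimates for the half-chain

Set $t_0=0$. The sine transform $\hat w(\zeta)=\sqrt{2/\pi}\sum_{n\ge1}w_n\sin n\zeta$ is unitary onto $L^2(0,\pi)$ and turns $K_D$ into multiplication by $\Omega^2$. The function $\psi=\partial_t\hat w+i\Omega\hat w$ has norm $E$ and satisfies

$$e^{-i\Omega t}\psi(t)=\psi(0)+\gamma\sqrt{2/\pi}\,\sin\zeta\int_0^te^{-i\Omega s}w_0(s)\,ds .\tag{A.1}$$

Use the substitution $d\Omega=\gamma\Omega^{-1}\sin\zeta\,d\zeta$ and Plancherel's theorem. The squared norm of the last term is then at most $4\gamma\Omega(\pi)\|w_0\|_{L^2(0,t)}^2$. This proves the first estimate in (16).

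Next, split $w_1$ into the free response to the initial data and the response to $w_0$. The same substitution gives

$$w_1^{\rm free}(t)=\frac1\gamma\sqrt{\frac2\pi}\,\operatorname{Im}\int_{\Omega(0)}^{\Omega(\pi)}e^{i\Omega t}\psi(0)\,d\Omega ,$$

and hence

$$\|w_1^{\rm free}\|_{L^2(\mathbb R)}^2\le4\int_0^\pi\frac{\sin\zeta}{\gamma\Omega}|\psi(0)|^2d\zeta\le\frac{4E(0)^2}{\gamma\Omega(0)} .$$

The Laplace transform of the forced response is that of $w_0$ multiplied by the root of

$$\gamma(z+z^{-1})=\lambda^2+\omega^2$$

that gives a square-summable sequence $z^n$. For $\operatorname{Re}\lambda>0$, the right-hand side lies outside $[-2\gamma,2\gamma]$, so this root exists and has $|z|<1$. Plancherel's theorem and causality give $\|w_1^{\rm forced}\|_{L^2(0,t)}\le\|w_0\|_{L^2(0,t)}$. This proves the second estimate.

Finally, let $w_0\in L^2(0,\infty)$. The bound on the integral in (A.1), applied to late time intervals, shows that $e^{-i\Omega t}\psi(t)$ converges in $L^2(0,\pi)$. It therefore suffices to prove decay for a free solution.

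The analytic function $\Omega''$ has finitely many zeros. For smooth data supported away from them, van der Corput's lemma bounds the integrals with phases $t\Omega(\zeta)\pm n\zeta$ by $O(t^{-1/2})$, uniformly in $n$. Such data are dense, and $\sup_n(|w_n|+|\dot w_n|)=O(E)$. Decay follows for all finite-energy data. ∎

## Appendix B. Consistency of the two-impact emitting solution

Under the assumptions of Proposition 1, the first harmonic lies inside the band and all higher odd harmonics lie above it. Define $\zeta$ and $\eta_j>0$, for odd $j\ge3$, by

$$\Omega(\zeta)=1,\qquad 2\gamma\cosh\eta_j=j^2-\omega^2 .$$

As $\gamma\uparrow(9-\kappa)/4$, the exponent $\eta=\eta_3$ tends to zero. The other $\eta_j$ and $\sin\zeta$ stay bounded away from zero.

Put $\mu=\frac12\sinh\eta$ and $p=\pi\gamma\mu/2$. The outgoing response to the alternating impulses $-(4p/\pi)\sum_{j\ \rm odd}\cos j\tau$ at site $0$ is

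$$v_n(\tau)=\mu\Big[\frac{\sin(|n|\zeta-\tau)}{\sin\zeta}+(-1)^n\sum_{j=3,5,\dots}\frac{e^{-|n|\eta_j}}{\sinh\eta_j}\cos j\tau\Big].$$

In particular, $\dot v_0(0^\pm)=\mp p-\mu/\sin\zeta$. The impact conditions hold if $a$ and $\phi$ are chosen so that

$$f(\phi+\tau)=(1-v_0(0))\cos\tau+(qp+\mu/\sin\zeta)\sin\tau .$$

Thus $b=\frac12+O(\eta)$ and

$$u_n(\phi+\tau)=\tfrac12\cos\tau+\tfrac12(-1)^ne^{-|n|\eta}\cos3\tau+O(\eta).\tag{B.1}$$

For $n\ne0$, the remainder is $O(\eta)$ in $C^2$, uniformly in $n$, because $e^{-\eta_j}/\sinh\eta_j=O(j^{-4})$ for $j\ge5$. For $n=0$, the same bound holds between impacts. Indeed, $1/\sinh\eta_j=2\gamma j^{-2}+O(j^{-4})$ for $j\ge5$, and $\sum_{j\ \rm odd}j^{-2}\cos j\tau$ is piecewise linear.

On $\pi/6\le\tau\le5\pi/6$, (B.1) gives $|u_n|\le(2+\sqrt3)/4+O(\eta)<1$. By antisymmetry, it remains to consider $|\tau|\le\pi/6$. There $u_n\ge-\frac12-O(\eta)$ for all $n$, and $u_n\le\frac12+O(\eta)$ for odd $n$. For even $n$ and small $\eta$, we have $\ddot u_n\le-1/3$ away from impacts.

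For $n=0$, the slopes at $\tau=0^-$ and $\tau=0^+$ are $(1+q)p>0$ and $-(1-q)p<0$. Concavity excludes any other contact.

For even $n\ne0$, we have $\dot u_n(\phi)=O(\eta)$. Concavity gives $u_n\le u_n(\phi)+O(\eta^2)$ on this interval. Dropping the non-negative terms with $j\ge5$, we obtain

$$1-u_n(\phi)=v_0(0)-v_n(0)\ge\mu\Big[\frac{1-e^{-|n|\eta}}{\sinh\eta}-\frac{\sin|n|\zeta}{\sin\zeta}\Big].$$

We claim that the bracket has a positive lower bound, uniformly for $|n|\ge2$ and small $\eta$. Fix an integer $n_0>2+\sup(1/\sin\zeta)$. For $2\le|n|\le n_0$, the bracket tends to $|n|-\sin(|n|\zeta)/\sin\zeta>0$. For $|n|>n_0$, its first term is at least $(1-e^{-n_0\eta})/\sinh\eta$, which tends to $n_0$. This proves the claim.

The clearance at $\tau=0$ is therefore at least a fixed positive multiple of $\eta$, which exceeds the $O(\eta^2)$ correction. Hence $\sup_{n\ne0}\|u_n\|_\infty<1$. The first harmonic is emitted with amplitude $\mu/\sin\zeta>0$. ∎

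## References

[1] S. Flach, A.V. Gorbach, Phys. Rep. 467 (2008) 1.

[2] R.S. MacKay, S. Aubry, Nonlinearity 7 (1994) 1623.

[3] J.-A. Sepulchre, R.S. MacKay, Nonlinearity 10 (1997) 679.

[4] D. Bambusi, Commun. Math. Phys. 324 (2013) 515.

[5] A.M. Morgante, M. Johansson, S. Aubry, G. Kopidakis, J. Phys. A 35 (2002) 4999.

[6] J.L. Marín, F. Falo, P.J. Martínez, L.M. Floría, Phys. Rev. E 63 (2001) 066603.

[7] O.V. Gendelman, L.I. Manevitch, Phys. Rev. E 78 (2008) 026609.

[8] O.V. Gendelman, Exact solutions for discrete breathers in a forced-damped chain, Phys. Rev. E 87 (2013) 062911; arXiv:1210.1085.

[9] N. Perchikov, O.V. Gendelman, Dynamics and stability of a discrete breather in a harmonically excited chain with vibro-impact on-site potential, Physica D 292–293 (2015) 8; arXiv:1407.7685.

[10] I. Grinberg, O.V. Gendelman, Discrete breathers and multi-breathers in finite vibro-impact chain, arXiv:1604.02296; Localization in finite asymmetric vibro-impact chains, arXiv:1701.03055.

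[11] I.B. Shiroky, O.V. Gendelman, Discrete breathers in an array of self-excited oscillators: exact solutions and stability, arXiv:1605.09639.

[12] G. Zames, IEEE Trans. Automat. Control 11 (1966) 228.

[13] T. Kato, Math. Ann. 162 (1966) 258.

[14] M.H. Fredriksson, A.B. Nordmark, Proc. R. Soc. Lond. A 456 (2000) 315.
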